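\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{Compact inhomogeneous nearly para-K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact nearly para-K\"ahler six-manifolds of non-zero scalar curvature which are not locally homogeneous. For every closed oriented hyperbolic three-manifold $Y$ we find infinitely many locally distinct such structures on $S^1\times S^2\times Y$. Their canonical connections have holonomy $\SL(3,\bR)$, their cones have holonomy $G_2^*$, and they admit no Killing fields. For the other indefinite signature we show that the automorphism group of a compact strict nearly pseudo-K\"ahler six-manifold has dimension at most three.
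\end{abstract}

\maketitle

\section*{Introduction}
By Nagy's structure theorem \cite{N}, complete simply connected strict nearly K\"ahler manifolds are products of homogeneous spaces, twistor spaces and six-manifolds. Proofs of the LeBrun--Salamon conjecture have recently been announced \cite{OAI,HLW}, and this conjecture implies that only the six-dimensional factors can be inhomogeneous. Whether compact six-dimensional examples exist which are not locally homogeneous was for a long time a central problem of the subject. Foscolo and Haskins \cite{FH} solved it by constructing such structures on $S^6$ and $S^3\times S^3$.

In dimension six there are two indefinite versions of this geometry: nearly pseudo-K\"ahler manifolds of signature $(2,4)$ and nearly para-K\"ahler manifolds of signature $(3,3)$. Those of non-zero scalar curvature are the links of cones with holonomy in the split group $G_2^*$, see \cite{Ka,CLSS,GPW}. Their local theory was developed by Ivanov and Zamkovoy \cite{IZ}, by Sch\"afer and Schulte-Hengesbach \cite{SSH} and by Sch\"afer \cite{S}. The twistor construction of \cite{S} yields many non-compact inhomogeneous examples. To make it compact one needs a compact self-dual Einstein four-manifold of negative scalar curvature, and the known ones are locally symmetric. Other compact examples are quotients of homogeneous spaces such as $\SL(2,\bR)\times\SL(2,\bR)$, cf.\ \cite{SSH}. As far as we know, every compact indefinite example of non-zero scalar curvature in the literature is locally homogeneous.

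Our main result solves the existence problem in neutral signature.

\medskip
\noindent{\bf Theorem A.}
{\it Let $Y$ be a closed oriented hyperbolic three-manifold. Then $M=S^1\times S^2\times Y$ carries an infinite sequence $(J_j,g_j)$ of real analytic strict nearly para-K\"ahler structures with $Ric(g_j)=5g_j$ and the following properties.
\begin{itemize}
\item[(i)] No open subset of $(M,g_j)$ is locally homogeneous.
\item[(ii)] For $j\neq k$ no open subset of $(M,g_j)$ is homothetic to an open subset of $(M,g_k)$.
\item[(iii)] The canonical connection of $(J_j,g_j)$ has holonomy $\SL(3,\bR)$, and the cone over $(M,g_j)$ has holonomy $G_2^*$.
\item[(iv)] $(M,g_j)$ has no non-zero Killing field.
\end{itemize}}

\medskip
Here open subsets are understood to be non-empty. By (iii) these structures do not come from twistor constructions, where the canonical connection preserves a distribution of rank two. The universal cover of $M$ has cohomogeneity one under $\SO_0(3,1)$ and has no singular orbits. The metric is periodic in the transversal direction, although the Ricci curvature in this direction is positive. For a Riemannian metric this would be impossible.

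We do not decide the corresponding existence problem in signature $(2,4)$. We show, however, that the symmetry assumptions which are used in the Riemannian theory, namely cohomogeneity one or two \cite{PS,FH,Ma} and actions of tori of rank two or three \cite{RS,MN}, cannot hold on a compact manifold of this signature.

\medskip
\noindent{\bf Theorem B.}
{\it On a compact strict nearly pseudo-K\"ahler six-manifold with indefinite metric any two commuting infinitesimal automorphisms are linearly dependent. The automorphism group has dimension at most three, and this bound is attained.}

\medskip
The first section collects the facts which we take from the literature. In the second we prove Theorem B by applying the maximum principle to the multi-moment map of Russo and Swann \cite{RS}. In the third section we reduce the construction to an ordinary differential equation. It is a different real form of the system of Podest\`a and Spiro \cite{PS} and of Foscolo and Haskins \cite{FH}: their Minkowski space is replaced by a Euclidean space, so that the phase space becomes bounded. Section four shows that this equation has infinitely many periodic solutions. For this we find a return map on a disc of finite area and follow solutions through many passages near a sine cone. The use of the sine cone and of its Legendre equation goes back to \cite{FH}, and the method of symmetry lines is classical \cite{DV}. Our area argument is in the spirit of the theorems of Franks \cite{Fr} and Kang \cite{Kg}, but does not depend on them. In the last section we compute an eigenvalue of the curvature operator and the holonomy groups, and finish the proof of Theorem A.

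\section{Nearly pseudo-K\"ahler and nearly para-K\"ahler six-manifolds}
All manifolds are connected. Let $\ve=\pm1$. An almost $\ve$-Hermitian manifold $(M,J,g)$ is a pseudo-Riemannian manifold with a skew-symmetric endomorphism field $J$ satisfying $J^2=\ve$. We put $\omega=g(J\cdot,\cdot)$ and denote the Levi-Civita connection by $\n$.

\begin{definition}
Suppose that $(\n_XJ)X=0$ for all $X$. Then $(M,J,g)$ is called {\sf nearly pseudo-K\"ahler} if $\ve=-1$ and {\sf nearly para-K\"ahler} if $\ve=1$. It is {\sf strict} if $\n_XJ\ne0$ for all $X\neq0$.
\end{definition}

\subsection{The exterior system}
From now on $\dim M=6$. A strict nearly pseudo-K\"ahler six-manifold has constant type \cite{Ka,S}: there is a constant $\alpha\ne0$ with
$$g((\n_XJ)Y,(\n_XJ)Y)=\alpha\, g(X,X)g(Y,Y)\qquad\text{for } Y\perp X,JX.$$
Multiplying $g$ by a constant, possibly negative, we achieve $\alpha=1$. The vector $(\n_XJ)Y$ is orthogonal to $X,JX,Y,JY$. Hence an indefinite metric with $\alpha=1$ has two positive and four negative directions.

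For a three-form $\psi$ of type $(3,0)+(0,3)$ we write $\hat\psi=\psi(\cdot,\cdot,J\cdot)$. If $\ve=1$, the type condition means that $\psi$ is a sum of three-forms on the two eigenbundles of $J$. In our conventions the characterization of \cite[Section 3]{SSH} reads as follows.

\begin{Prop}\label{eds}
Let $(M^6,J,g)$ be almost $\ve$-Hermitian. If a three-form $\psi$ of type $(3,0)+(0,3)$ satisfies
\begin{equation}\label{system}
d\omega=3\psi,\qquad d\hat\psi=2\,\omega^2,\qquad \hat\psi\wedge\psi=\tfrac23\,\omega^3,
\end{equation}
then $M$ is strict nearly pseudo-K\"ahler or strict nearly para-K\"ahler, and $\psi=\n\omega$. Conversely, a strict nearly pseudo-K\"ahler six-manifold with $\alpha=1$ satisfies \eqref{system} with $\psi=\n\omega$.
\end{Prop}

\subsection{The canonical connection and the cone}\label{cone}
Let $\ve=1$ and suppose that \eqref{system} holds. The {\sf canonical connection}
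\begin{equation}\label{can}
\bar\n_XY=\n_XY+\tfrac12J(\n_XJ)Y
\end{equation}
preserves $g$, $J$ and $\psi$, see \cite{IZ,SSH}. Its holonomy group is therefore contained in $\SL(3,\bR)$.

On the {\sf cone} $(\bR_+\times M,\,ds^2+s^2g)$ the three-form $\frac13d(s^3\omega)$ is a compatible $G_2^*$-structure with Hodge dual $\pm\frac14d(s^4\hat\psi)$. It is closed and coclosed, hence parallel, cf.\ \cite{CLSS,GPW}. So the cone has holonomy contained in $G_2^*$ and is Ricci-flat. The latter means that $Ric=5g$.

\section{Automorphisms of compact nearly pseudo-K\"ahler six-manifolds}

\begin{Prop}\label{commuting}
Let $(M^6,J,g)$ be a compact strict nearly pseudo-K\"ahler manifold with indefinite metric. If $U,V$ are commuting vector fields preserving $g$ and $J$, then they are linearly dependent over $\bR$.
\end{Prop}

\begin{proof}
We normalize $\alpha=1$ and put $\nu=\omega(U,V)$. On forms which are invariant under $U$ and $V$ the operator $\iota_V\iota_U$ commutes with $d$. As in \cite{RS}, equation \eqref{system} therefore gives $d\nu=3\psi(U,V,\cdot)$ and
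\begin{equation}\label{ddc}
d(d\nu\circ J)=12\,(\nu\,\omega-\iota_U\omega\wedge\iota_V\omega).
\end{equation}
Suppose that $\nu\not\equiv0$. After exchanging $U$ and $V$ if necessary, $\nu$ has a positive maximum. At a maximum point let $X$ satisfy $\omega(U,X)=\omega(V,X)=0$. Evaluating \eqref{ddc} on $(X,JX)$ yields
$$12\,\nu\, g(X,X)=-\mathrm{Hess}\,\nu(X,X)-\mathrm{Hess}\,\nu(JX,JX)\ge0.$$
Thus $g$ is non-negative on a subspace of dimension at least four. This is impossible, because $g$ has four negative directions.

Hence $\nu\equiv0$, and \eqref{ddc} shows that $U\wedge V=0$ everywhere. We may assume $U\not\equiv0$. On a connected open set where $U\ne0$ we write $V=fU$. By the Killing equation the symmetric product of $df$ and $g(U,\cdot)$ vanishes, so $f$ is a constant. The Killing field $V-fU$ vanishes on an open set and hence on $M$.
\end{proof}

The Lie algebra of the automorphism group thus has no two-dimensional abelian subalgebra. If it is semisimple, it has rank at most one and so dimension at most three. Otherwise it has a non-zero abelian ideal. This ideal is a line and equals its own centralizer, which has codimension at most one, so the dimension is at most two.

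For $H=\SL(2,\bR)$ the space $H^3/\Delta H$ is an indefinite strict nearly pseudo-K\"ahler manifold \cite{SSH}. If $\Gamma\subset H$ is a cocompact lattice, then the quotient by $\Gamma\times\Gamma\times\{1\}$ is compact, and the third factor still acts on it with discrete kernel. This proves {\bf Theorem B}.

\section{Structures on unit tangent bundles of hyperbolic three-manifolds}

\subsection{Invariant forms}
We identify $G=\SO_0(3,1)$ with the oriented orthonormal frame bundle of hyperbolic three-space. Then $N=G/\SO(2)$ is the unit tangent bundle. The solder forms $\theta^0,\theta^1,\theta^2$ and the connection forms $\beta^1,\beta^2,\gamma$ satisfy
\begin{align*}
d\theta^0&=\beta^1\wedge\theta^1+\beta^2\wedge\theta^2,&
d\gamma&=\theta^1\wedge\theta^2-\beta^1\wedge\beta^2,\\
d\theta^1&=\theta^0\wedge\beta^1+\gamma\wedge\theta^2,&
d\theta^2&=\theta^0\wedge\beta^2-\gamma\wedge\theta^1,\\
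d\beta^1&=\theta^0\wedge\theta^1+\gamma\wedge\beta^2,&
d\beta^2&=\theta^0\wedge\theta^2-\gamma\wedge\beta^1.
\end{align*}
The one-form $\eta=\frac23\theta^0$ and the two-forms
\begin{align*}
\sigma_0&=\tfrac13(\theta^1\wedge\theta^2-\beta^1\wedge\beta^2),&
\sigma_1&=\tfrac13(\beta^1\wedge\theta^1+\beta^2\wedge\theta^2),\\
\sigma_2&=\tfrac13(\theta^1\wedge\beta^2+\beta^1\wedge\theta^2),&
\sigma_3&=\tfrac13(\theta^1\wedge\theta^2+\beta^1\wedge\beta^2)
\end{align*}
descend to $G$-invariant forms on $N$, and
\begin{equation}\label{dsigma}
d\eta=2\sigma_1,\qquad d\sigma_0=d\sigma_1=0,\qquad d\sigma_2=3\eta\wedge\sigma_3,\qquad d\sigma_3=3\eta\wedge\sigma_2.
\end{equation}
Let $\xi$ be the Reeb field of $\eta$. On $W=\ker\eta$ we use the auxiliary metric $h=\frac13\sum_{i=1}^2\big((\theta^i)^2+(\beta^i)^2\big)$ and define complex structures $I_j$ by $\sigma_j=h(I_j\cdot,\cdot)$.

Let $e_0,e_1,e_2$ be the standard oriented basis of Euclidean $\bR^3$. For $u=(u_0,u_1,u_2)$ we write $\sigma_u=\sum_{j=0}^2u_j\sigma_j$ and $I_u=\sum_{j=0}^2u_jI_j$. With $\mu=\sigma_1\wedge\sigma_1$ one has
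\begin{equation}\label{algebra}
\begin{gathered}
\sigma_u\wedge\sigma_v=(u\cdot v)\mu,\qquad \sigma_u\wedge\sigma_3=0,\qquad\sigma_3\wedge\sigma_3=-\mu,\\
I_uI_v=-u\cdot v+I_{u\times v},\qquad I_uI_3=I_3I_u.
\end{gathered}
\end{equation}
The isotropy group $\SO(2)$ acts on $W$ by the rotations generated by $I_3$.

\subsection{The differential equation}
For $u,v\in\bR^3$ with $u\ne0$ consider the system
\begin{equation}\label{ode}
\dot u=3v-2\rho\,e_1,\qquad \dot v=3u_2\,e_2-4\rho\,u,\qquad \rho=\frac{u_2^2}{|u|^2},
\end{equation}
where the dot means $d/d\tau$. Our phase space is
$$\cP=\{(u,v)\;|\;u\cdot v=0,\ \ |v|=u_2>0,\ \ v_1=|u|^2\}.$$
The functions $C_1=u\cdot v$, $C_2=|v|^2-u_2^2$ and $C_3=|u|^2-v_1$ satisfy the linear system
$$\dot C_1=3C_2+2\rho\, C_3,\qquad\dot C_2=-8\rho\, C_1,\qquad\dot C_3=6C_1.$$
Where they vanish one has $|u_2|\geq|u|^2>0$. Hence $\cP$ is invariant under \eqref{ode}.

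On $\cP$ we set
$$r=|u|,\qquad a=u/|u|,\qquad b=v/|v|,\qquad c=a\times b.$$
Then
\begin{equation}\label{frame}
r=a_2b_1,\qquad\rho=a_2^2,\qquad r^2\le u_2\le r\le1.
\end{equation}
The frame $(a,b,c)$ identifies $\cP$ with the open subset $\{a_2>0,\ b_1>0\}$ of $\SO(3)$. Moreover, $\cP\cup\{0\}$ is a compact subset of $\bR^6$.

\begin{Prop}\label{construction}
Let $(u,v)$ be a solution of \eqref{ode} in $\cP$, defined on an interval $\mathcal I$. On $\mathcal I\times N$ put
\begin{equation}\label{metric}
g=\rho\,(d\tau^2-\eta^2)-r\,h(I_3I_c\,\cdot,\cdot),\qquad J\partial_\tau=\xi,\quad J\xi=\partial_\tau,\quad J|_W=-I_3I_b.
\end{equation}
Then $(J,g)$ is a $G$-invariant real analytic strict nearly para-K\"ahler structure which satisfies \eqref{system}.
\end{Prop}

\begin{proof}
The endomorphism $I_3I_c$ is an $h$-symmetric involution, so $g$ is a metric. By \eqref{algebra} we have $J^2=1$ and
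$$\omega=g(J\cdot,\cdot)=\rho\,\eta\wedge d\tau+\sigma_u.$$
In particular $J$ is skew-symmetric. The three-form $\Psi_\pm=(d\tau\pm\eta)\wedge(\sigma_v\pm u_2\sigma_3)$ is annihilated by the $(\mp1)$-eigenbundle of $J$, because $v=u_2b$. Hence $\psi=\frac12(\Psi_++\Psi_-)$ has type $(3,0)+(0,3)$, and $\hat\psi=\frac12(\Psi_+-\Psi_-)$. Explicitly,
\begin{equation}\label{psi}
\psi=d\tau\wedge\sigma_v+u_2\,\eta\wedge\sigma_3,\qquad
\hat\psi=\eta\wedge\sigma_v+u_2\,d\tau\wedge\sigma_3.
\end{equation}
From \eqref{dsigma}, \eqref{algebra}, \eqref{ode} and the definition of $\cP$ we obtain
\begin{align*}
d\omega&=d\tau\wedge(\sigma_{\dot u}+2\rho\sigma_1)+3u_2\,\eta\wedge\sigma_3=3\psi,\\
d\hat\psi&=2v_1\mu+\eta\wedge d\tau\wedge(3u_2\sigma_2-\sigma_{\dot v})
=2|u|^2\mu+4\rho\,\eta\wedge d\tau\wedge\sigma_u=2\omega^2,\\
\hat\psi\wedge\psi&=(|v|^2+u_2^2)\,\eta\wedge d\tau\wedge\mu=2\rho|u|^2\,\eta\wedge d\tau\wedge\mu=\tfrac23\omega^3.
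\end{align*}
Proposition \ref{eds} finishes the proof.
\end{proof}

\section{Periodic solutions}

\subsection{The return map}
The system \eqref{ode} has two commuting involutions,
$$S(u,v)=(-u_0,u_1,u_2;\,-v_0,v_1,v_2),\qquad Q(u,v)=(-u_0,-u_1,u_2;\,v_0,v_1,-v_2).$$
Both preserve $\cP$. The map $S$ preserves the direction of time and $Q$ reverses it. We shall use repeatedly that on $\cP$
\begin{equation}\label{basic}
\dot u_0=3v_0,\qquad\ddot u_0=-12\rho\,u_0,\qquad\dot u_1=3r^2-2\rho.
\end{equation}

\begin{lemma}\label{oscillation}
A solution in $\cP$ with $(u_0,v_0)\ne(0,0)$ at some time exists for all $\tau\in\bR$. The zeros of $u_0$ are simple, and they are unbounded above and below.
\end{lemma}

\begin{proof}
Since $0<\rho\le1$, the pair $(u_0,v_0)$ solves a linear system with bounded coefficients. It therefore stays away from zero on bounded intervals. So the zeros of $u_0$ are simple, and the compactness of $\cP\cup\{0\}$ gives global existence.

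Suppose that $u_0>0$ on $[\tau_1,\infty)$. Then $u_0$ is concave there, hence non-decreasing, and $u_0\ge m>0$. The second equation of \eqref{basic} gives $12m\int_{\tau_1}^\infty\rho\,d\tau\le\dot u_0(\tau_1)$. As $r\ge m$, the third one gives $u_1\to\infty$, contradicting $r\le1$. The other cases follow by applying $S$ and $Q$.
\end{proof}

Let $D=\{u_0=0,\ v_0>0\}\subset\cP$. Its points are
$$u=r(0,\sin\vartheta,\cos\vartheta),\qquad v=(v_0,\,r^2,\,-r^2\tan\vartheta),\qquad v_0^2=r^2\cos^2\vartheta-\frac{r^4}{\cos^2\vartheta}.$$
Thus $D$ is the open topological disc
$$D=\{(r,\vartheta)\;|\;|\vartheta|<\pi/2,\ \ 0<r<\cos^2\vartheta\}.$$
The line $L=\{\vartheta=0\}$ divides it into $D_\pm=\{\pm\vartheta>0\}$, and $Q$ acts on $D$ by $\vartheta\mapsto-\vartheta$.

We define the {\sf return map} $T:D\to D$ by following a solution to the next zero of $u_0$ and then applying $S$. By Lemma \ref{oscillation} it is a diffeomorphism, and $QTQ=T^{-1}$.

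\begin{lemma}\label{area}
The map $T$ preserves the area form $3r^2(\cos\vartheta)^{-1}dr\wedge d\vartheta$. The total area of $D$ is $A=16/15$.
\end{lemma}

\begin{proof}
The contraction of $\Omega=\sum dv_j\wedge du_j$ with the vector field \eqref{ode} is $-\frac32dC_2-2\rho\,dC_3$, which vanishes on $\cP$. As $\Omega$ is closed, it is preserved by every map between transversals in $\cP$ which is defined by following the flow. It is also preserved by $S$. On $D$ one has $\sum v_jdu_j=r^3(\cos\vartheta)^{-1}d\vartheta$. This gives the stated form and $A=\int_{-\pi/2}^{\pi/2}\cos^5\vartheta\,d\vartheta$.
\end{proof}

We are interested in the set
$$\cR=\{r_0\in(0,1)\;|\;T^n(r_0,0)\in L\text{ for some }n\ge1\}.$$
If $\zeta$ and $T^n\zeta$ lie in $L$, then $T^{-n}\zeta=QT^nQ\zeta=T^n\zeta$, so $T^{2n}\zeta=\zeta$. The factors $S$ cancel in an even power of $T$. Hence \emph{for $r_0\in\cR$ the solution through $(r_0,0)$ is periodic}.

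\subsection{Solutions close to the sine cone}
With $\cos t=-\tanh\tau$ and $0<t<\pi$, the system \eqref{ode} has the solution
$$u=(0,-\sin^2t\cos t,\ \sin^3t),\qquad v=(0,\ \sin^4t,\ \sin^3t\cos t).$$
It tends to the origin at both ends, and its metric is a sine cone over $N$. The proof of the next lemma shows that for $r_0$ close to $1$ the solution through $(r_0,0)$ runs along this loop many times, and that $u_0$ has three zeros in each passage.

\begin{lemma}\label{necklace}
Fix an integer $k\ge0$. Then $T^{3k+1}(r_0,0)\in D_+$ for all $r_0$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
Consider the solution starting at $(r_0,0)$ at time $0$. The number $\lambda=v_0(0)=r_0\sqrt{1-r_0^2}$ tends to zero as $r_0\to1$. Put
$$\delta=\lambda^{1/4},\qquad\ell=\log(1/\lambda),\qquad w=u_0/\lambda,\qquad z=b_2=v_2/u_2.$$
We write $\tilde O(\delta)$ for a quantity which is $O(\delta\ell^m)$ for some $m$. All constants may depend on $k$. From \eqref{ode} and $u\cdot v=0$ we get
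\begin{equation}\label{zeq}
\dot z=3(1-z^2)-4\rho,\qquad \dot u_2=3zu_2,\qquad r\dot r=-2\rho u_1,\qquad r^2u_1=-u_2^2z-u_0v_0.
\end{equation}
We argue under the assumption $|w|,|\dot w|\le4$, so that $u_0,v_0=O(\lambda)$. The estimates below improve this bound, so by continuity it holds on all the intervals considered.

\smallskip
\emph{(a) Intervals on which $r\ge\delta$.} Here $u_2\ge\delta^2$ by \eqref{frame}, hence $a_0^2+b_0^2=O(\delta^4)$. Since $(a,b,c)$ is an orthogonal matrix,
$$a_2^2=1-z^2-c_2^2,\qquad b_1^2=1-z^2-b_0^2,\qquad c_2^2\le1-c_0^2=a_0^2+b_0^2.$$
With \eqref{frame} it follows that
$$\rho=1-z^2+O(\delta^4),\qquad r=1-z^2+O(\delta^4),\qquad1-z^2\ge r\ge\delta.$$
By \eqref{zeq} the derivative of $\operatorname{artanh}z$ is $-1+O(\delta^3)$, while $\operatorname{artanh}z=O(\ell)$. So the interval has length $O(\ell)$. Choose $\tau_*$ such that $z_*=-\tanh(\tau-\tau_*)$ agrees with $z$ at the initial point of the interval. Then on the whole interval
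$$\tau-\tau_*=O(\ell),\qquad z=z_*+O(\delta^3\ell),\qquad\rho=1-z_*^2+O(\delta^3\ell).$$

At a time when $r=\delta$ we have $1-z^2=O(\delta)$, $u_2^2\ge\lambda$ and $u_0v_0=O(\lambda^2)$. By \eqref{zeq}, $\dot r$ then has the sign of $z$. Thus the solution enters the region $r\ge\delta$ transversally with $z=1+O(\delta)$, and leaves it transversally with $z=-1+O(\delta)$.

We compare $\ddot w=-12\rho w$ with the Legendre equation $\ddot f=-12(1-z_*^2)f$. The latter has the independent solutions
$$f_1=5z_*^3-3z_*,\qquad f_2=(\tau-\tau_*)f_1+5z_*^2-\tfrac43.$$
Their Wronskian is constant, $|f_1|\le2$, $|\dot f_1|\le3$ and $f_2,\dot f_2=O(\ell)$. By variation of constants, the estimate
\begin{equation}\label{close}
(w,\dot w)=\pm(f_1,\dot f_1)+\tilde O(\delta)
\end{equation}
holds on the whole interval if it holds at its initial point. At a time when $r=\delta$, it is equivalent, for a suitable sign, to
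\begin{equation}\label{neck}
w=\pm2+\tilde O(\delta),\qquad\dot w=\tilde O(\delta).
\end{equation}

\smallskip
\emph{(b) Intervals on which $r\le\delta$.} Suppose that \eqref{neck} holds at the initial point. As long as $|w|\ge1$ we have $\lambda^2\le r^2\le u_2\le1$. By \eqref{basic} and \eqref{zeq} the function $\tilde z=z-2u_1$ has derivative $3(1-z^2)-6r^2$, which is at least $1$ whenever $|\tilde z|\le\frac12$. The interval therefore consists of at most three subintervals, on which $\tilde z\le-\frac12$, $|\tilde z|\le\frac12$ and $\tilde z\ge\frac12$, respectively.

The middle subinterval has length at most $1$. On each of the other two, $\log u_2\in[-2\ell,0]$ is monotone with speed $3|z|\ge1$. So the total length is at most $4\ell+1$. Integrating $\dot u_1=3r^2-2\rho$ now gives $\int\rho\,d\tau=O(\delta)$. Hence $\dot w$ changes by $O(\delta)$, and $w$ changes by $\tilde O(\delta)$. In particular $|w|\ge1$ persists. The solution thus returns to $r=\delta$ after a finite time, and \eqref{neck} holds until then.

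\smallskip
\emph{(c) The zeros of $u_0$.} At $\tau=0$ we have $z=0$ and $(w,\dot w)=(0,3)=(f_1,\dot f_1)$. We apply (a) and (b) alternately to the initial half passage and to the next $k$ complete passages through $r\ge\delta$. There are no zeros of $w$ in the intervals (b).

The function $f_1$ has three simple zeros and tends to $\pm2$ at infinity. By \eqref{close}, $w$ has exactly three zeros in each complete passage. At these zeros $z$ is close to $\sqrt{3/5}$, $0$ and $-\sqrt{3/5}$, in this order. In the initial half passage there is one zero with $\tau>0$, and there $z$ is close to $-\sqrt{3/5}$. Consequently $z<0$ at the $(3k+1)$-st positive zero. The last equation of \eqref{zeq} gives $u_1>0$ at this zero, that is $\vartheta>0$.
\end{proof}

\subsection{Infinitely many periodic solutions}

\begin{theorem}\label{periodic}
The set $\cR$ is infinite.
\end{theorem}

\begin{proof}
We first show that $T(L)$ meets $L$. Otherwise $T(L)$ lies in one of the halves, say in $D_+$. The connected set $D_-\cup L$ is then contained in one of the open sets $T(D_\pm)$. This open set contains $D_-$ and a non-empty open part of $D_+$, so its area exceeds $A/2$. This contradicts Lemma \ref{area}. Hence $\cR\neq\emptyset$.

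Now suppose that $\cR$ is finite. Let $r_1$ be its largest element and $\zeta=(r_1,0)$. Choose a positive multiple $m$ of $3$ such that $F=T^m$ fixes $\zeta$. Consider the arcs
$$L_0=\{(r,0)\;|\;r_1\le r<1\},\qquad L_k=F^k(L_0),\quad k\ge0.$$
In the sphere $D\cup\{\infty\}$ they join $\zeta$ to $\infty$. They are smooth in $D$ and have area zero. By the choice of $r_1$, no point of $L_0\setminus\{\zeta\}$ is mapped into $L$ by a positive power of $T$. Hence two different arcs $L_j$, $L_k$ meet only in their end points.

For $j\ne k$ let $A_{jk}\in(0,A)$ be the area of that component of $D\setminus(L_j\cup L_k)$ which lies to the left of $L_j$. Finitely many of the arcs divide $D$ into cyclically ordered sectors. Therefore $A_{ij}+A_{jk}\equiv A_{ik}$ modulo $A$ for distinct $i,j,k$. Since $F$ preserves orientation and area, $A_{k,k+1}=A_{01}$, and so
$$A_{0k}\equiv kA_{01}\pmod A.$$
This is non-zero modulo $A$ for every $k\ge1$, hence $A_{01}/A$ is irrational. The numbers $A_{0k}$ are thus dense in $(0,A)$, and the largest area of a sector cut out by $L_0,\dots,L_k$ tends to zero as $k\to\infty$. An open disc which avoids all the arcs would lie in a single sector for every $k$. Consequently $\bigcup_kL_k$ is dense in $D$.

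On the other hand, $T(L_k\setminus\{\zeta\})=T^{mk+1}(L_0\setminus\{\zeta\})$ is connected and does not meet $L$. By Lemma \ref{necklace} it meets $D_+$, so it is contained in $D_+$. Hence no arc meets the non-empty open set $T^{-1}(D_-)\setminus\{\zeta\}$. This is a contradiction.
\end{proof}

\section{Curvature and holonomy}
In this section $(J,g)$ is the structure on $\bR\times N$ given by the solution which starts at a point $(r_0,0)\in L$.

\subsection{The transversal geodesics}
We introduce the arc length $t$ by $dt=a_2\,d\tau$ and $t(0)=0$, and denote $d/dt$ by a prime. Put
$$p=\frac{a_1}{b_1},\qquad x=\frac{c_1}{b_1},\qquad y=\frac{c_2}{a_2},\qquad q=p^2+x^2+\tfrac94y^2.$$
Decomposing \eqref{ode} in the frame $(a,b,c)$ and using \eqref{frame} gives
\begin{equation}\label{abc}
r'=-2pr,\qquad a'=b-2xc,\qquad b'=-a+3yc,\qquad c'=2xa-3yb.
\end{equation}
By orthogonality $b_2/a_2=-p-xy$. Hence
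\begin{equation}\label{pxy}
p'=1+p^2-2x^2-3pxy,\qquad x'=3px-3y(1+x^2),\qquad y'=2x+4py+6xy^2.
\end{equation}
At $t=0$ we have $p=y=0$ and $x^2=r_0^{-2}-1\ne0$.

The isotropy rotation by $\pi$ acts as $-1$ on $W$ and fixes $\partial_t$ and $J\partial_t$. If $e$ is one of these two fields, then $B_eZ=\n_Ze$ and $\bar B_eZ=\bar\n_Ze$ therefore define endomorphisms of $W$. By invariance they commute with $I_3$.

\begin{lemma}\label{shape}
With $B=-p-\frac32yI_a-xI_b$ one has
$$B_{\partial_t}=B,\qquad B_{J\partial_t}=J(B+I_c),\qquad\bar B_{\partial_t}=B+\tfrac12I_c,\qquad\bar B_{J\partial_t}=J(B+\tfrac12I_c).$$
\end{lemma}

\begin{proof}
On $W$ we have $2g(B_{\partial_t}\cdot,\cdot)=g'$. By \eqref{metric} and \eqref{abc} this gives $2B_{\partial_t}=r'/r-I_cI_{c'}=2B$. For $Z,Z'\in W$ equation \eqref{psi} yields
$$g((\n_ZJ)\partial_t,Z')=\psi(Z,\partial_t,Z')=-r\,h(I_bZ,Z').$$
Hence $(\n_ZJ)\partial_t=-I_3I_aZ=JI_cZ$, which proves the second formula. The other two follow from \eqref{can} and $\bar\n J=0$.
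\end{proof}

\subsection{An eigenvalue of the curvature operator}
We treat $\n$, $\bar\n$ and the Levi-Civita connection of the cone together. In each case we restrict the connection to a $G$-orbit, taken at $s=1$ in the cone. This gives an invariant metric connection on a homogeneous vector bundle over $N$ with fibre $E_0\oplus W$. The space $E_0$ has an orthonormal basis of invariant fields $e$, namely $\partial_t$, $J\partial_t$ and, for the cone, $\partial_s$. Let $\epsilon_e=\pm1$ be the square of the length of $e$, and let $B_e$ be the derivative of $e$ along $W$ for the connection under consideration. For the cone, $B_{\partial_s}=1$ and the other two operators are those of $\n$.

We recall Wang's description of invariant connections \cite[Chapter II, \S11]{KN}. There is an $\SO(2)$-equivariant linear map $\Lambda:\mathfrak g\to\mathfrak{so}(E_0\oplus W)$ such that $\Lambda(X)e$ is the covariant derivative of an invariant section $e$ in the direction $X$. The curvature is
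$$R(X,X')=[\Lambda(X),\Lambda(X')]-\Lambda([X,X']).$$
The holonomy algebra $\mathfrak h$ of the restricted connection contains these elements and is normalized by $\Lambda(\mathfrak g)$.

We regard $W$ as a subspace of $\mathfrak g$. Let $W^{1,0}\subset W\otimes\bC$ be the $i$-eigenspace of $I_3$. It is isotropic, and the Hermitian form $g(Z,\bar Z')$ on it has signature $(1,1)$. Let $Z_1,Z_2$ be an orthonormal basis for this form. We use the convention $(X\wedge X')Z=g(X',Z)X-g(X,Z)X'$.

\begin{Prop}\label{eigenvalue}
For each of the three connections $R(Z_1,Z_2)$ is a non-zero multiple of $Z_1\wedge Z_2$. The factor is
$$\kappa=-1-2q\ \text{ for }\n,\qquad\kappa+\tfrac12\ \text{ for }\bar\n,\qquad\kappa-1\ \text{ for the cone.}$$
\end{Prop}

\begin{proof}
Let $Z\in W$. Equivariance under the rotation by $\pi$ shows that $\Lambda(Z)$ exchanges $E_0$ and $W$. Thus $\Lambda(Z)=\sum_e\epsilon_e\,B_eZ\wedge e$. The weights of $\SO(2)$ on $\mathfrak g\otimes\bC$ are $0$ and $\pm1$, so $[Z_1,Z_2]=0$. Since the $B_e$ preserve the isotropic space $W^{1,0}$, we obtain
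$$R(Z_1,Z_2)=-\sum_e\epsilon_e\,B_eZ_1\wedge B_eZ_2=-\Big(\sum_e\epsilon_e\det B_e\Big)Z_1\wedge Z_2,$$
where determinants are taken on $W^{1,0}$. On this space $\det(m+I_u)=m^2+|u|^2$ for $m\in\bR$ and $u\in\bR^3$, and $\det J=-1$. As $\epsilon_{J\partial_t}=-1$, Lemma \ref{shape} shows that the sum in brackets equals $q+(q+1)$, $2(q+\frac14)$ and $1+q+(q+1)$, respectively.
\end{proof}

\subsection{The holonomy groups}

\begin{Prop}\label{holonomy}
The holonomy algebra of $\bar\n$ is $\mathfrak{sl}(3,\bR)$, and that of the cone is $\mathfrak g_2^*$.
\end{Prop}

\begin{proof}
We work on the orbit $t=0$. Put $K=Z_1\wedge Z_2+\bar Z_1\wedge\bar Z_2$. This element vanishes on $E_0$, and on $W$ it satisfies $K^2=1$ and $KI_3=-I_3K$. The endomorphisms $I_3I_a$ and $I_3I_b$ are $g$-skew and trace-free on $W^{1,0}$, so they commute with $K$. Hence $K$ anticommutes with $I_a$ and $I_b$.

By Proposition \ref{eigenvalue}, $\mathfrak h$ contains $K$, $KI_3$ and their commutator $2I_3$. These span a three-dimensional subspace of $\mathfrak{so}(W)$. We identify the skew-symmetric endomorphisms which exchange $E_0$ and $W$ with $\mathrm{Hom}(E_0,W)$. On this space $\mathrm{ad}\,K$ acts by composition with $K$. For $Z\in W$ the algebra $\mathfrak h$ contains $[K,\Lambda(Z)]$ and $[K,[K,\Lambda(Z)]]=\Lambda(Z)$. It therefore contains all the maps
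\begin{equation}\label{offdiagonal}
e\longmapsto B_eZ+KB_eKZ',\qquad Z,Z'\in W.
\end{equation}

For $\bar\n$ the operator $B+\frac12I_c$ is invertible, so $\dim\mathfrak h\ge3+4$. A proper subalgebra of $\mathfrak{sl}(3,\bR)$ has dimension at most six.

For the cone suppose that the map \eqref{offdiagonal} vanishes. Evaluation on $\partial_s$ gives $Z'=-Z$. Evaluation on $\partial_t$ then gives
$$0=(B-KBK)Z=-(3yI_a+2xI_b)Z.$$
As $x\ne0$, it follows that $Z=0$. Thus $\dim\mathfrak h\ge3+8$. A proper subalgebra of $\mathfrak g_2^*$ has dimension at most nine. In both cases the claim follows from the inclusions of Section \ref{cone}.
\end{proof}

\subsection{The compact quotients}
Let $Y$ be a closed oriented hyperbolic three-manifold with fundamental group $\Gamma\subset G$. Its unit tangent bundle $\Gamma\backslash N$ is diffeomorphic to $S^2\times Y$, since $Y$ is parallelizable. For $r_0\in\cR$ let $\tau_0>0$ be a period of the solution through $(r_0,0)$. The structure of Proposition \ref{construction} descends to
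$$M(r_0)=(\bR/\tau_0\mathbb Z)\times(\Gamma\backslash N)\cong S^1\times S^2\times Y.$$
By Section \ref{cone} and Proposition \ref{holonomy}, it satisfies $Ric=5g$, and the two holonomy groups are $\SL(3,\bR)$ and $G_2^*$. Put $\cR'=\cR\setminus\{\sqrt{2/3}\}$.

\begin{theorem}\label{quotients}
Let $r_0\in\cR'$.
\begin{itemize}
\item[(i)] No open subset of $M(r_0)$ is locally homogeneous.
\item[(ii)] There are only finitely many $r_1\in\cR'$ such that an open subset of $M(r_1)$ is homothetic to an open subset of $M(r_0)$.
\item[(iii)] $M(r_0)$ has no non-zero Killing field.
\end{itemize}
\end{theorem}

\begin{proof}
(i) At $t=0$ the equations \eqref{pxy} give $p'=1-2x^2$, $x'=0$, $y'=2x$ and $x''=-3x-12x^3$. Hence
\begin{equation}\label{jet}
\kappa(0)=1-2r_0^{-2},\qquad\kappa'(0)=0,\qquad\kappa''(0)=-4(1-2x^2)(1+4x^2).
\end{equation}
The last number is non-zero, because $r_0^2\ne2/3$.

Let $\chi_t$ be the characteristic polynomial of the Riemannian curvature operator on $\Lambda^2TM$ along the orbit with parameter $t$. Its coefficients are isometry invariants and are analytic in $t\in\bR$. By Proposition \ref{eigenvalue} the non-constant function $\kappa(t)$ is a root of $\chi_t$. So some coefficient of $\chi_t$ is non-constant, and by analyticity it is non-constant on every interval.

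(ii) A local homothety $\Phi$ from $M(r_0)$ to $M(r_1)$ is an isometry, as both Einstein constants equal $5$. We mark the data of $M(r_1)$ by a tilde. Differentiating the equality of the coefficients found in (i) shows that $\Phi^*d\tilde t$ is proportional to $dt$ on some open set. Both forms have length one, so locally $\tilde t\circ\Phi=\pm t+t_0$. By analyticity $\tilde\chi_{\pm t+t_0}=\chi_t$ for all $t\in\bR$.

Therefore $\tilde\kappa(\pm t+t_0)$ is a periodic analytic root of $\chi_t$. By \eqref{jet} it has the critical value $1-2r_1^{-2}$. The analytic functions on $\bR$ form an integral domain, so $\chi_t$ has at most $15$ analytic roots. Each periodic one has finitely many critical values. This leaves finitely many possibilities for $r_1$.

(iii) A Killing field lifts to a $\Gamma$-invariant Killing field $X$ on $\bR\times N$. The Killing fields of $\bR\times N$ form a finite-dimensional representation of $G$. By the Borel density theorem \cite{Bo}, every $\Gamma$-fixed vector in such a representation is $G$-fixed. Hence $X=f(t)\partial_t+k(t)J\partial_t$. Since $X$ annihilates the coefficients of $\chi_t$, part (i) gives $f=0$. By Lemma \ref{shape},
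$$B_{J\partial_t}=pI_3I_b-I_3I_a-xI_3-\tfrac32yI_3I_c.$$
The first three terms are $g$-skew and the last one is $g$-symmetric. The Killing equation on $W$ therefore gives $ky=0$. As $y$ is analytic and $y'(0)\ne0$, we conclude that $k=0$.
\end{proof}

The set $\cR'$ is infinite by Theorem \ref{periodic}. By Theorem \ref{quotients} (ii) we can choose inductively an infinite sequence in $\cR'$ such that no two of the corresponding manifolds have homothetic open subsets. This completes the proof of {\bf Theorem A}.

\end{document}
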